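\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}
\newcommand{\Null}{\mathcal N}
\newcommand{\Meager}{\mathcal M}
\newcommand{\bfrak}{\mathfrak b}
\newcommand{\cfrak}{\mathfrak c}
\newcommand{\dfrak}{\mathfrak d}
\newcommand{\re}{\mathord{\upharpoonright}}

\title{Cicho\'n's maximum in a single iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Goldstern, Kellner, Mej\'ia and Shelah showed, with no large cardinal
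hypothesis, that ten entries of Cicho\'n's diagram can be pairwise different.
They start from a forcing that separates the left half of the diagram and
intersect it with a system of elementary submodels.

We give a short, self-contained proof of their theorem. It uses one explicit
finite support iteration, whose iterands are restricted to names that are
invariant under certain transpositions.
\end{abstract}
\maketitle

\section*{Introduction}

How many reals does it take to form a set that is not Lebesgue null? Is the
answer the same for sets that are not meager?

Questions like these lead to four cardinals for an ideal $\mathcal I$ on the
reals. The least size of a set outside $\mathcal I$ is $\non(\mathcal I)$. The
least size of a subfamily of $\mathcal I$ is called $\add(\mathcal I)$ if we ask
for a union outside $\mathcal I$, $\cov(\mathcal I)$ if we ask for a cover of
the reals, and $\cof(\mathcal I)$ if we ask for a base of $\mathcal I$.
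Cicho\'n's diagram shows these cardinals for the null ideal $\Null$ and the
meager ideal $\Meager$, along with the bounding number $\bfrak$, the dominating
number $\dfrak$ and $\cfrak=2^{\aleph_0}$. The arrows stand for inequalities
provable in ZFC:
\[
\xymatrix@=2.5ex{
&\cov(\Null)\ar[r]&\non(\Meager)\ar[r]&\cof(\Meager)\ar[r]&\cof(\Null)\ar[r]&\cfrak\\
&&\bfrak\ar[r]\ar[u]&\dfrak\ar[u]\\
\aleph_1\ar[r]&\add(\Null)\ar[r]\ar[uu]&\add(\Meager)\ar[r]\ar[u]
&\cov(\Meager)\ar[r]\ar[u]&\non(\Null)\ar[uu]
}
\]
Since $\add(\Meager)=\min\{\bfrak,\cov(\Meager)\}$ and
$\cof(\Meager)=\max\{\dfrak,\non(\Meager)\}$, at most ten values can occur.
\textbf{Cicho\'n's maximum} is the statement that ten do.

Goldstern, Kellner and Shelah~\cite{GKS} obtained a model of this statement from
four strongly compact cardinals. With Mej\'ia~\cite{GKMS} they then removed the
large cardinals and allowed arbitrary regular values. Their proof, like the
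later accounts~\cite{Br21,CM,Mej24}, has two rounds. The first separates the
left half of the diagram by means of bookkeeping, preservation theorems and
ultrafilter limits~\cite{GMS,GKS,BCM}. The second, which needs nine auxiliary
cardinals, cuts this forcing down with eight chains of elementary submodels and
one further model.

Here we prove the main theorem of~\cite{GKMS} in one round. There is no
preparatory forcing, and there are no submodels, auxiliary cardinals, bookkeeping
or preservation theorems. Beyond basic forcing, we quote only the classical
combinatorial descriptions of the entries (Fact~\ref{fact:char}).

The idea is to limit which Cohen reals an iterand can tell apart, with no limit
on its size. Each iterand adds a bound for all reals whose names are invariant
under certain swaps of Cohen reals. Suppose that a condition forces such a name
to bound a Cohen real which may be swapped. Swapping gives infinitely many copies
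of the condition, and these can be made to put different demands on the same
name. The copies form a very uniform $\Delta$-system, so more of the demands can
be imposed together than any bound can meet.

Several ingredients are taken from earlier work. Restricted forms of the standard
ccc forcings go back to Judah and Shelah~\cite{JS} and Brendle~\cite{Br91}.
Iteration along a partial order is due to Hechler~\cite{Hec} (see
also~\cite{BK}), and two-dimensional iteration to Blass and Shelah~\cite{BS};
Mej\'ia~\cite{Mej13} applied the latter to Cicho\'n's diagram. Invariant names
come from symmetric extensions (see~\cite{Jech}), and Shelah~\cite{Sh00,Sh03}
used iterations with restricted memory and their automorphisms to study the null
ideal. The closest construction is that of Brendle, Cardona and
Mej\'ia~\cite{BCM}, which gives seven values. Our Lemma~\ref{lem:limit} is a
version of their main lemma, which in turn builds on~\cite{Mil,GMS}. The new
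point is the choice of iterands in Section~\ref{sec:forcing}, together with the
swapping argument that it permits.

\bigskip

Annotated contents:
\begin{itemize}
\item[S.~\ref{sec:grid}] We describe the iterands and their iteration along a
grid, and determine how many terms of a uniform $\Delta$-system can be put into
the generic filter together.
\item[S.~\ref{sec:forcing}] We define the forcing and carry out the swapping
argument.
\item[S.~\ref{sec:main}] We read off the nine values.
\item[S.~\ref{sec:q}] We ask whether the method extends to other orders.
\end{itemize}

\section{Grid iterations and uniform sequences}\label{sec:grid}

\subsection{Four relations and their forcings}

For each $n$, let $(C_{n,k})_{k<\omega}$ list the clopen subsets of $2^\omega$
of measure at most $2^{-n}$. For $i=1,\dots,4$ we define a space $Y_i$ of
possible bounds, and sets $H^i_n(g)\subseteq\omega$ for $g\in Y_i$:
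\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
i&Y_i&H^i_n(g)&(\bfrak_i,\dfrak_i)\\\hline
1&\prod_n[\omega]^{\le n}&g(n)&(\add(\Null),\cof(\Null))\\
2&2^\omega&\{k: g\notin C_{n,k}\}&(\cov(\Null),\non(\Null))\\
3&\omega^\omega&\{k:k\le g(n)\}&(\bfrak,\dfrak)\\
4&\omega^\omega&\{k:k\ne g(n)\}&(\non(\Meager),\cov(\Meager))
\end{array}
\]
We code finite sets by natural numbers, so that each $Y_i$ is a subset of
$\omega^\omega$. For $f\in\omega^\omega$ and $g\in Y_i$, we write $fR_ig$ and
say that $g$ \emph{bounds} $f$ if $f(n)\in H^i_n(g)$ for all but finitely
many~$n$.

\begin{fact}\label{fact:char}
With respect to $R_i$, the least size of a subset of $\omega^\omega$ that has no
common bound is $\bfrak_i$. The least size of a subset of $Y_i$ that contains a
bound for each $f\in\omega^\omega$ is $\dfrak_i$.
\end{fact}

For $i=1$ this is Bartoszy\'nski's theorem~\cite{Bar} (see
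also~\cite[Sect.~5]{Bla}). For $i=2$ it holds because the sets
$\bigcap_m\bigcup_{n\ge m}C_{n,f(n)}$ form a base of
$\Null$~\cite[Lem.~2.3.10]{BJ}. For $i=3$ it is the definition, and for $i=4$
see~\cite[Thm.~2.4.1 \&~2.4.7]{BJ}.

Next come the localization, random, Hechler and eventually different forcings,
each restricted to a given family of reals.

\begin{definition}
Let $\bar f=(f_\nu)_{\nu\in N}$ be a family in $\omega^\omega$. The conditions
of $Q_i(\bar f)$ are pairs $(\sigma,F)$ of a \emph{stem} and a finite
\emph{side set}.
\begin{itemize}
\item For $i=1,3,4$, the stem is a finite initial segment of an element of
$Y_i$, and $F\subseteq N$. If $i=1$ we also require $|F|\le|\sigma|$. We put
$(\tau,F')\le(\sigma,F)$ if $\tau\supseteq\sigma$, $F'\supseteq F$, and
$f_\nu(n)\in H^i_n(\tau)$ whenever $\nu\in F$ and $|\sigma|\le n<|\tau|$.
(For these $i$, the set $H^i_n(g)$ depends only on $g(n)$.)
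\item For $i=2$, we have $F\subseteq N\times\omega$, and $\sigma$ is a positive
rational smaller than the measure of the closed set
\[
K_F:=2^\omega\setminus\bigcup_{(\nu,m)\in F}\ \bigcup_{n\ge m}C_{n,f_\nu(n)}.
\]
We put $(\tau,F')\le(\sigma,F)$ if $F'\supseteq F$.
\item $Q_0(\bar f)$ is Cohen forcing, with conditions written as
$(\sigma,\emptyset)$ for $\sigma\in\omega^{<\omega}$.
\end{itemize}
\end{definition}

These preorders are the same in all transitive models of ZFC containing
$\bar f$. For $i=3,4$, finitely many conditions $(\sigma,F_k)$ with the same
stem have the common extension $(\sigma,\bigcup_kF_k)$.

\begin{lemma}\label{lem:iterands}
$Q_i(\bar f)$ is ccc. For $i\ge1$ it adds a common $R_i$-bound for the $f_\nu$.
\end{lemma}

\begin{proof}
$Q_0(\bar f)$ is countable. For $i=1,3,4$, any stem can be lengthened without
changing the side set, and afterwards any $\nu$ can be added to the side set. So
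the union of the generic stems is a common bound. The conditions with
$2|F|\le|\sigma|$ are dense, and two of them with the same stem are compatible.
This gives the ccc.

Let $i=2$. By the Lebesgue density theorem, the set $K_F$ of a condition has
relative measure ${>}\frac12$ in some basic clopen set. Two conditions for which
the same clopen set works are compatible, which gives the ccc. For any $\nu$, we
can add $(\nu,m)$ to a given condition if $m$ is large enough. By compactness,
the sets $K_F$ from the generic filter have a common point, and such a point
bounds every $f_\nu$.
\end{proof}

\subsection{Iterating along a grid}

Let $I$ be the product of two infinite cardinals, ordered componentwise. Its
elements are called \emph{nodes}, and $s<t$ means $s\le t$ and $s\ne t$. Let $J$
be a set of \emph{labels}, partitioned into $J_0,\dots,J_4$. A \emph{coordinate}
is a pair $u=(t,a)\in I\times J$; it has \emph{type} $i$ if $a\in J_i$. We put
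$(s,a)<(t,b)$ if $s<t$. This order is well-founded, and we call its downward
closed sets \emph{initial}. The subscripts ${<}t$, ${\le}t$ and $t$ refer to the
sets of coordinates whose node is ${<}t$, ${\le}t$ and equal to $t$,
respectively.

A \emph{nice name} is a name for an element of $\omega^\omega$ that is given by
a sequence of functions from maximal antichains into $\omega$.

\begin{definition}
A \emph{grid iteration} is defined by recursion on $t\in I$. For each $u=(t,a)$
we choose a set $N_u$ of nice $P_{<t}$-names, the \emph{memory} of $u$. If $u$
has type~$4$, then $N_u$ must consist of all nice $P_{<t}$-names. For $u$ of
type $i$, let $\dot Q_u$ be the $P_{<t}$-name for $Q_i(\bar f)$, where $\bar f$
is the family of values of the names in $N_u$, indexed by the names themselves.

For initial $D$, let $P_D$ consist of the finite partial functions $p$ on $D$
such that, for each $u=(t,a)\in\dom p$, the restriction $p\re_{<t}$ is in
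$P_{<t}$ and forces $p(u)\in\dot Q_u$. Here $p(u)$ is an actual pair
$(\sigma,F)$, identified with its check name. We put $q\le p$ if
$\dom q\supseteq\dom p$ and $q\re_{<t}\Vdash q(u)\le p(u)$ for each
$u=(t,a)\in\dom p$.
\end{definition}

We write $P$ for $P_{I\times J}$, $G$ for the generic filter, and $V_D$ for
$V[G\cap P_D]$. The following properties are routine.

\begin{lemma}\label{lem:basic}
Let $D$ and $E$ be initial.
\begin{enumerate}
\item If $p\in P$, $r\in P_D$ and $r\le p\re_D$, then
$r\cup p\re_{\dom p\setminus D}$ extends both $r$ and $p$. Hence $P_D$ is a
complete subforcing of $P$.
\item If $u=(t,a)\notin D$ and $D\cup\{u\}$ is initial, then $P_{D\cup\{u\}}$ is
equivalent to $P_D*\dot Q_u$. Likewise, $P_{\le t}$ is equivalent to
$P_{<t}*\dot Q_t$, where $\dot Q_t$ is the finite support product of the
$\dot Q_{(t,a)}$ for $a\in J$. Moreover, $P$ is ccc.
\item If $A\in V_D$ and $B\in V_E$ are disjoint subsets of $\omega$, then some
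$Z\subseteq\omega$ in $V_{D\cap E}$ contains $A$ and is disjoint from $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Call this function $q$, and check the requirements at $u=(t,a)\in\dom q$ by
induction on $t$. If $u\in D$, then $q$ agrees with $r$ at and below $u$.
Otherwise $q(u)=p(u)$, and $q\re_{<t}$ is a condition below $p\re_{<t}$ by
induction.

(2) The elements of $Q_u$ lie in $V$, so they can be decided. By (1) and
absoluteness, $r\in P_D$ forces an instance of membership or order in $\dot Q_u$
iff $r\re_{<t}$ does. So the natural maps are dense embeddings. Along any
well-order of the coordinates that extends $<$, the forcing $P$ is therefore a
finite support iteration. Its iterands are ccc by Lemma~\ref{lem:iterands},
applied in the intermediate models.

(3) Take a $P_D$-name $\dot A$, a $P_E$-name $\dot B$, and $p\in G$ forcing that
they are disjoint. Let $Z$ be the set of all $k$ that are forced into $\dot A$
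by some $r\in P_D$ with $r\le p\re_D$ and $r\re_E\in G$. Then $A\subseteq Z$,
and $Z\in V_{D\cap E}$ because $r\re_E\in P_{D\cap E}$. Suppose that $r$
witnesses $k\in Z$ and that $k\in B$. Choose $r'\in G\cap P_E$ below $r\re_E$
and $p\re_E$ that forces $k\in\dot B$. By (1), $r$ and $r'$ have a common
extension in $P_{D\cup E}$. It lies below $p\re_{D\cup E}$, so by (1) it is
compatible with $p$. But it forces $k\in\dot A\cap\dot B$.
\end{proof}

\subsection{Uniform sequences}

\begin{definition}
Let $i\in\{1,2,3\}$. A sequence $(p_k)_{k<\omega}$ in $P$ is
\emph{$i$-uniform} if:
\begin{itemize}
\item the domains form a $\Delta$-system, with root $\Delta$ say, and the set
$T$ of all nodes occurring in them is finite;
\item for $u\in\Delta$, the stem of $p_k(u)$ and the size of its side set do not
depend on $k$;
\item for $u\in\Delta$ of type ${\le}i$, the pair $p_k(u)$ does not depend on
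$k$.
\end{itemize}
\end{definition}

The larger $i$ is, the more compatible the $p_k$ are. The case $i=1$ of the next
lemma is the usual intersection number argument; compare~\cite{Kam}.

\begin{lemma}\label{lem:finite}
Let $(p_k)_{k<\omega}$ be $i$-uniform. If $i=1$, there are arbitrarily large
finite $L\subseteq\omega$ such that the $p_k$ with $k\in L$ have a common
extension. If $i=2$, this holds for every finite $L$.
\end{lemma}

\begin{proof}
Start with any finite $L\ne\emptyset$, and fix a well-order of the coordinates
extending $<$. We go through $\bigcup_{k\in L}\dom p_k$ in increasing order,
building a condition $q$ and possibly shrinking $L$. On reaching $u$, we have
$q\in P_D$ with $q\le p_k\re_D$ for all $k\in L$, where $D$ is the set of
predecessors of $u$ in the well-order.
\begin{itemize}
\item If $u\notin\Delta$ or $u$ has type ${\le}i$, then there is at most one
value $p_k(u)$ with $k\in L$. If there is one, let it be $q(u)$.
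\item If $u\in\Delta$ has type $3$ or $4$ and $p_k(u)=(\sigma,F_k)$, put
$q(u):=(\sigma,\bigcup_{k\in L}F_k)$.
\item Otherwise $i=1$ and $u\in\Delta$ has type $2$. Let $p_k(u)=(\sigma,F_k)$.
Then $q$ forces that the sum of the characteristic functions of the $K_{F_k}$,
$k\in L$, has integral ${>}\sigma|L|$. So it forces that, for some
$L'\subseteq L$ with $|L'|\ge\sigma|L|$ and some rational $\tau>0$, the set
$\bigcap_{k\in L'}K_{F_k}$ has measure ${>}\tau$. Strengthen $q$ in $P_D$ to
decide such $L'$ and $\tau$, put $q(u):=(\tau,\bigcup_{k\in L'}F_k)$, and
replace $L$ by $L'$.
\end{itemize}
In the end $q\le p_k$ for all remaining $k$. If $i=2$, nothing was discarded. If
$i=1$, the fraction of $L$ that remains is at least the product of the stems at
the type~$2$ coordinates of $\Delta$. This product is positive and does not
depend on~$L$.
\end{proof}

For $i=3$ we use ultrafilter limits, following~\cite{GMS,BCM}.

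\begin{lemma}\label{lem:limit}
If $(p_k)_{k<\omega}$ is $3$-uniform, then some $q\in P$ forces that $p_k\in G$
for infinitely many $k$.
\end{lemma}

\begin{proof}
The domain of $q$ will be $\Delta$. By recursion on $t\in I$ we define $q\re_t$
and a $P_{\le t}$-name for a nonprincipal ultrafilter $U_t$ on $\omega$ in
$V_{\le t}$, such that:
\begin{itemize}
\item[(a)] it is forced that $U_s\subseteq U_t$ for all $s<t$;
\item[(b)] $q\re_{\le t}$ is a condition, and it forces
$A_t:=\{k:p_k\re_{\le t}\in G\}\in U_t$.
\end{itemize}
The lemma then follows from (b), applied to an upper bound $t$ of $T$.

\textbf{Merging the earlier ultrafilters:}
We claim that finitely many members of $\bigcup_{s<t}U_s$ always have infinite
intersection. The nodes ${<}t$ are covered by two directed sets of such nodes:
those with a smaller first component than $t$, and those with a smaller second
component. So by (a) it suffices to consider two sets $A\in U_s$ and
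$B\in U_{s'}$ with $s,s'<t$. If their intersection is finite, we may assume it
is empty. Let $s''$ be the componentwise minimum of $s$ and $s'$. By
Lemma~\ref{lem:basic}(3), some $Z\in V_{\le s''}$ separates $A$ from $B$. But
$Z$ or its complement lies in $U_{s''}\subseteq U_s\cap U_{s'}$, a
contradiction.

So we can fix a $P_{<t}$-name for a nonprincipal ultrafilter
$U\supseteq\bigcup_{s<t}U_s$ in $V_{<t}$. By (b), the condition $q\re_{<t}$
forces
\[
A^*:=\{k:p_k\re_{<t}\in G\}=\bigcap\{A_s:s\in T,\ s<t\}\in U,
\]
where the empty intersection is $\omega$. Note that $p_k\re_t\in Q_t$ for
$k\in A^*$.

\textbf{The limit condition:}
Let $u=(t,a)\in\Delta$. If $u$ has type ${\le}3$, let $q(u)$ be the common value
of the $p_k(u)$. Since $q\re_{<t}$ forces $A^*\ne\emptyset$, it forces
$q(u)\in\dot Q_u$. If $u$ has type $4$, write $p_k(u)=(\sigma,F_k)$ with
$F_k=\{\dot f_{k,j}:j<w\}$. Let $\dot f_j$ be a nice $P_{<t}$-name for the
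function
\[
f_j(n):=\begin{cases}
m&\text{if }\{k:f_{k,j}(n)=m\}\in U,\\
0&\text{if there is no such $m$,}
\end{cases}
\]
and put $q(u):=(\sigma,\{\dot f_j:j<w\})$. This is allowed, as $N_u$ contains
all nice $P_{<t}$-names.

\textbf{The new ultrafilter:}
Work in $V_{<t}$ and assume $q\re_{<t}\in G$. Let $B\in U$, and let
$r\le q\re_t$ in $Q_t$. We show that $r$ is compatible with $p_k\re_t$ for some
$k\in B\cap A^*$.

For all but finitely many $k$ we have $\dom r\cap\dom p_k\subseteq\Delta$. Let
$u=(t,a)\in\Delta$. If $u$ has type ${\le}3$, then $r(u)\le p_k(u)$. If $u$ has
type $4$, let $r(u)=(\tau,F)$ and keep the notation from above. For $j<w$ and
$|\sigma|\le n<|\tau|$ we have $f_j(n)\ne\tau(n)$, and so
$f_{k,j}(n)\ne\tau(n)$ for $U$-almost all $k$. Hence $(\tau,F\cup F_k)$ extends
both $r(u)$ and $p_k(u)$ for $U$-almost all $k$. As $\Delta$ is finite and
$B\cap A^*\in U$, a suitable $k$ exists.

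By density, $q\re_{\le t}$ forces that $A_t$ meets every member of $U$. So in
$V_{\le t}$ we can extend $U$ to an ultrafilter $U_t$, and we can demand
$A_t\in U_t$ in case $q\re_{\le t}\in G$.
\end{proof}

\section{The forcing for both sides}\label{sec:forcing}

Fix uncountable cardinals $\mu_1\le\dots\le\mu_9$ such that $\mu_1,\dots,\mu_8$
are regular and $\mu_9^{\aleph_0}=\mu_9$. Our goal is
$(\bfrak_i,\dfrak_i)=(\mu_i,\mu_{9-i})$. Put
\[
X_0:=\mu_9,\qquad X_i:=\mu_i\times\mu_{9-i}\quad(i=1,\dots,4),
\]
and regard these sets as pairwise disjoint. For $i\ge1$, a \emph{box} in $X_i$
is a set $\alpha\times\beta$ with $\alpha<\mu_i$ and $\beta<\mu_{9-i}$. A subset
of $X_i$ is \emph{small} if it has finite symmetric difference with a box. There
are $\mu_{9-i}$ small sets, and each has infinite complement. By regularity, any
union of fewer than $\mu_i$ small sets is contained in a box, and this stays
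true in ccc extensions.

The set of nodes is $I:=X_4$. The labels are given by the disjoint union of
\begin{align*}
J_0&:=X_0\cup X_1\cup X_2\cup X_3,\\
J_i&:=\{(a_j)_{i\le j\le3}:\ a_j\subseteq X_j\text{ is small for each }j\}
\qquad(i=1,\dots,4).
\end{align*}
In particular, the only element of $J_4$ is the empty tuple. Order tuples by
componentwise inclusion. Since the $\mu_n$ are weakly increasing, the following
holds for $i=1,\dots,4$, in $V$ and in every ccc extension:
\begin{equation}\label{eq:directed}
I\times J_i\text{ has size $\mu_{9-i}$ and is ${<}\mu_i$-directed in the
product order.}
\end{equation}

A \emph{swap} is a transposition of two elements of the same $X_j$, where
$j\in\{1,2,3\}$. Let $\Gamma$ be the group generated by the swaps. It maps small
sets to small sets, so it acts on each $J_i$. It acts on coordinates by
$\pi(t,a):=(t,\pi a)$. For $a\in J_i$ with $i\ge1$, put
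\[
\Gamma_a:=\{(x\ y):\ x\neq y\text{ are in }X_j\setminus a_j
\text{ for some $j$ with }i\le j\le3\}.
\]
An object on which $\Gamma$ acts is \emph{$a$-invariant} if every swap in
$\Gamma_a$ fixes it.

\begin{definition}\label{def:P}
$P$ is the grid iteration with the memories
\[
N_{(t,a)}:=\begin{cases}
\emptyset&\text{if }a\in J_0,\\
\text{the set of $a$-invariant nice $P_{<t}$-names}&\text{otherwise.}
\end{cases}
\]
The action of $\pi\in\Gamma$ is defined in the same recursion. We put
$\dom(\pi p):=\pi[\dom p]$, and $(\pi p)(\pi u):=(\sigma,\pi F)$ if
$p(u)=(\sigma,F)$. Here $\pi F$ is obtained by applying $\pi$ to the names
occurring in $F$, and $\pi$ acts on a nice name through its conditions.
\end{definition}

Let us check that this recursion works. Suppose that $\Gamma$ acts by
automorphisms on $P_{\le s}$ for all $s<t$. Then it does so on $P_{<t}$, and
hence $N_{(t,a)}$ is defined. From $\pi\Gamma_a\pi^{-1}=\Gamma_{\pi a}$ we get
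$\pi[N_u]=N_{\pi u}$ for $u=(t,a)$. Apart from the demand that names come from
$N_u$, membership and order in $\dot Q_u$ are given by formulas that depend only
on the type of $u$. So, by the symmetry lemma of forcing, for $r\in P_{<t}$,
\[
r\Vdash(\sigma,F)\in\dot Q_u\quad\text{iff}\quad
\pi r\Vdash(\sigma,\pi F)\in\dot Q_{\pi u},
\]
and likewise for the order. Thus $\Gamma$ acts by automorphisms on $P_{\le t}$,
and in the end on $P$. For $a\in J_4$ the set $\Gamma_a$ is empty, so the
memories of type $4$ contain all nice $P_{<t}$-names, as required.

\begin{lemma}\label{lem:support}
\begin{enumerate}
\item Every nice $P$-name belongs to $N_{(t,a)}$ for some $t\in I$ and
$a\in J_1$.
\item There are at most $\mu_9$ nice $P$-names.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the ccc, a nice name involves only countably many conditions, so it is a
nice $P_{<t}$-name for some $t$. Call an object \emph{supported} if it is
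$a$-invariant for some $a\in J_1$. By~\eqref{eq:directed}, one $a$ works for any
countably many supported objects. Every label is supported: for $x\in X_j$ with
$j\ge1$ take $a_j=\{x\}$, for $b\in J_i$ with $i\geq 1$ take $a_j=b_j$ whenever
$j\ge i$, and the elements of $X_0$ are never moved.

A condition in $P_{<t}$ involves finitely many labels and finitely many nice
$P_{<s}$-names with $s<t$. So, by induction on $t$, all conditions in $P_{<t}$
are supported, and therefore so are all nice $P_{<t}$-names.

(2) We have $|I\times J|=\mu_9=\mu_9^{\aleph_0}$. The same induction shows that
each $P_{<t}$ has at most $\mu_9$ conditions and at most $\mu_9$ nice names.
\end{proof}

Let $o$ be the least node. For $x\in J_0$, let $c_x$ be the Cohen real added at
$(o,x)$. We now come to the swapping argument.

\begin{lemma}\label{lem:swap}
Let $i\in\{1,2,3\}$ and $a\in J_1$, and let $\dot g$ be an $a$-invariant nice
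name for an element of $Y_i$. If $x\in X_i\setminus a_i$, then
$P\Vdash\lnot(c_xR_i\dot g)$.
\end{lemma}

\begin{proof}
Otherwise there are $p$ and $m$ such that $p$ forces $c_x(n)\in H^i_n(\dot g)$
for all $n\ge m$. We may assume that $(o,x)\in\dom p$ and that the stem there
has length $n\ge m$. Let $p'_k$ result from $p$ by appending $k$ to this stem.
By Lemma~\ref{lem:basic}(1), $p'_k$ is a condition below $p$. It forces
$c_x(n)=k$, and hence $k\in H^i_n(\dot g)$.

Say that a label $b$ \emph{mentions} $y\in X_i$ if either $b=y$, or $b$ is a
tuple that has a component $b_i$ and $y\in b_i$. The points mentioned by the
labels occurring in $\dom p$ include $x$, and together with $a_i$ they fit into
a box. Choose distinct $y_k\in X_i$, $k<\omega$, outside this box, and put
\[
\pi_k:=(x\ y_k),\qquad p_k:=\pi_kp'_k.
\]
As $\pi_k\in\Gamma_a$, we have $\pi_k\dot g=\dot g$. Therefore
\begin{equation}\label{eq:demand}
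p_k\Vdash k\in H^i_n(\dot g)\qquad\text{for all }k.
\end{equation}

We claim that $(p_k)_{k<\omega}$ is $i$-uniform. Swaps do not change nodes, so
only finitely many nodes occur. Let $u=(t,b)\in\dom p$. If $b$ mentions $x$,
then $\pi_kb$ mentions $y_k$, but no $y_l$ with $l\ne k$. If $b$ does not
mention $x$, then $\pi_kb=b$ for all $k$, and this label mentions no $y_l$. So
the domains form a $\Delta$-system, whose root $\Delta$ consists of the
coordinates of the second kind.

Now let $u=(t,b)\in\Delta$ and $p(u)=(\sigma,F)$. Since $u\ne(o,x)$, we have
$p_k(u)=(\sigma,\pi_kF)$, so the stem and the size of the side set are constant.
If $u$ has type $0$, then $F=\emptyset$. If its type is one of $1,\dots,i$, then
$b$ has a component $b_i$, which contains neither $x$ nor $y_k$. Thus
$\pi_k\in\Gamma_b$, and $\pi_kF=F$ because the names in $N_u$ are $b$-invariant.
This proves the claim.

In each case we get a contradiction to~\eqref{eq:demand}.
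\begin{itemize}
\item If $i=1$, then by Lemma~\ref{lem:finite} some $n+1$ of the $p_k$ have a
common extension. But $H^1_n(g)$ has at most $n$ elements.
\item If $i=2$, choose a finite $L$ with $\bigcup_{k\in L}C_{n,k}=2^\omega$. By
Lemma~\ref{lem:finite} the $p_k$ with $k\in L$ have a common extension. It
forces that $\dot g$ lies in none of these $C_{n,k}$.
\item If $i=3$, then by Lemma~\ref{lem:limit} some condition forces $p_k\in G$
for infinitely many $k$. But $H^3_n(g)$ is finite.\qedhere
\end{itemize}
\end{proof}

\section{Cicho\'n's maximum in a single iteration}\label{sec:main}

The following is \cite[Thm.~3.1]{GKMS}. It is stated there under GCH, with a
remark that this assumption is not essential. We do not use it.

\begin{theorem}\label{thm:main}
Let $\aleph_1\le\mu_1\le\dots\le\mu_9$ be cardinals such that
$\mu_1,\dots,\mu_8$ are regular and $\mu_9^{\aleph_0}=\mu_9$. Then some ccc
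forcing $P$ forces
\begin{gather*}
\add(\Null)=\mu_1,\quad\cov(\Null)=\mu_2,\quad\bfrak=\mu_3,\quad
\non(\Meager)=\mu_4,\\
\cov(\Meager)=\mu_5,\quad\dfrak=\mu_6,\quad\non(\Null)=\mu_7,\quad
\cof(\Null)=\mu_8,\quad\cfrak=\mu_9.
\end{gather*}
\end{theorem}

\begin{proof}
Let $P$ be as in Definition~\ref{def:P}. It is ccc by Lemma~\ref{lem:basic}(2),
so it preserves cardinals and cofinalities. We work in $V[G]$, fix
$i\in\{1,2,3,4\}$, and use Fact~\ref{fact:char}.

\textbf{Regarding $\bfrak_i\ge\mu_i$ and $\dfrak_i\le\mu_{9-i}$:}
For $u\in I\times J_i$, Lemma~\ref{lem:iterands} gives a common $R_i$-bound
$g_u$ for the values of the names in $N_u$. Let $f\in\omega^\omega$. By
Lemma~\ref{lem:support}(1), $f$ has a name in some $N_{(t,a)}$ with $a\in J_1$.
This name also lies in $N_{(t',b)}$ whenever $t'\ge t$ and $b\in J_i$ is above
$(a_j)_{i\le j\le3}$, because then $\Gamma_b\subseteq\Gamma_a$. So $fR_ig_u$
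holds for all $u$ above some point in the product order of $I\times J_i$.
By~\eqref{eq:directed}, any fewer than $\mu_i$ reals therefore have a common
bound, and the at most $\mu_{9-i}$ many $g_u$ include a bound for every real.

\textbf{Regarding $\bfrak_i\le\mu_i$ and $\dfrak_i\ge\mu_{9-i}$:}
Fix $x_0\in X_0$, and for $t\in X_4=I$ let $c_t$ be the Cohen real added at
$(t,x_0)$. We claim:
\begin{equation}\label{eq:box}
\text{For each $g\in Y_i$, the set $\{x\in X_i:c_xR_ig\}$ is contained in a box.}
\end{equation}
For $i\le3$ this follows from Lemmas~\ref{lem:support}(1) and~\ref{lem:swap}.
For $i=4$, take $s$ with $g\in V_{\le s}$, and let $t\not\le s$. Apply
Lemma~\ref{lem:basic}(2) to the set $D$ of coordinates whose node is ${\le}s$ or
${<}t$. It shows that $c_t$ is Cohen over $V_D$, so $c_t$ agrees with $g$
infinitely often. This proves the claim.

By~\eqref{eq:box}, the reals $c_x$ for $x$ in the subset $\mu_i\times\{0\}$ of
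$X_i$ have no common bound. Hence $\bfrak_i\le\mu_i$. Since $\mu_{9-i}$ is
regular, fewer than $\mu_{9-i}$ boxes cannot cover $\{0\}\times\mu_{9-i}$. Hence
$\dfrak_i\ge\mu_{9-i}$.

\textbf{Regarding $\cfrak$:}
The Cohen reals $c_x$ for $x\in X_0$ are pairwise distinct, so $\cfrak\ge\mu_9$.
Lemma~\ref{lem:support}(2) gives $\cfrak\le\mu_9$.
\end{proof}

\begin{remark}
The families $(g_u)$ and $(c_x)$ play the roles of the $\mathsf{COB}$ and
$\mathsf{LCU}$ witnesses of~\cite{GKS,GKMS}. In~\cite{GKMS}, and more explicitly
in~\cite{CM}, products of the cardinals $\mu_i,\dots,\mu_{9-i}$ emerge from the
intersections with submodels. The orders $I\times J_i$ put such products into
the index set from the start.
\end{remark}

\section{A question}\label{sec:q}

As a variant of their main theorem, the authors of~\cite{GKMS} also obtain ten
values with $\bfrak<\cov(\Null)$ and $\non(\Null)<\dfrak$, starting from the
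forcing of~\cite{KST}. Our argument does not cover this variant. If the roles of
random and Hechler forcing are exchanged, then Lemma~\ref{lem:limit} has to take
limits at the random coordinates as well. Their memories are restricted, and we
see no reason why a limit of invariant names should be invariant.

\begin{question}
Can an iteration with invariant memories force Cicho\'n's maximum with
$\bfrak<\cov(\Null)$?
\end{question}

\begin{thebibliography}{GKMS22}

\bibitem[Bar84]{Bar}
T.~Bartoszy\'nski, \emph{Additivity of measure implies additivity of category},
Trans. Amer. Math. Soc. \textbf{281} (1984), 209--213.

\bibitem[BCM21]{BCM}
J.~Brendle, M.~A. Cardona, and D.~A. Mej\'ia, \emph{Filter-linkedness and its
effect on preservation of cardinal characteristics}, Ann. Pure Appl. Logic
\textbf{172} (2021), 102856, arXiv:1809.05004.

\bibitem[BJ95]{BJ}
T.~Bartoszy\'nski and H.~Judah, \emph{Set theory: On the structure of the real
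line}, A K Peters, Wellesley, MA, 1995.

\bibitem[BK04]{BK}
M.~R. Burke and M.~Kada, \emph{Hechler's theorem for the null ideal}, Arch.
Math. Logic \textbf{43} (2004), 703--722.

\bibitem[Bla10]{Bla}
A.~Blass, \emph{Combinatorial cardinal characteristics of the continuum},
Handbook of set theory, Springer, Dordrecht, 2010, pp.~395--489.

\bibitem[Bre91]{Br91}
J.~Brendle, \emph{Larger cardinals in Cicho\'n's diagram}, J. Symbolic Logic
\textbf{56} (1991), 795--810.

\bibitem[Bre21]{Br21}
J.~Brendle, \emph{Modern forcing techniques related to finite support iteration:
Ultrapowers, templates, and submodels}, arXiv:2101.11494, 2021.

\bibitem[BS89]{BS}
A.~Blass and S.~Shelah, \emph{Ultrafilters with small generating sets}, Israel
J. Math. \textbf{65} (1989), 259--271.

\bibitem[CM22]{CM}
M.~A. Cardona and D.~A. Mej\'ia, \emph{Forcing constellations of Cicho\'n's
diagram by using the Tukey order}, arXiv:2203.00615, 2022.

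\bibitem[GKMS22]{GKMS}
M.~Goldstern, J.~Kellner, D.~A. Mej\'ia, and S.~Shelah, \emph{Cicho\'n's maximum
without large cardinals}, J. Eur. Math. Soc. \textbf{24} (2022), 3951--3967,
arXiv:1906.06608.

\bibitem[GKS19]{GKS}
M.~Goldstern, J.~Kellner, and S.~Shelah, \emph{Cicho\'n's maximum}, Ann. of
Math. \textbf{190} (2019), 113--143.

\bibitem[GMS16]{GMS}
M.~Goldstern, D.~A. Mej\'ia, and S.~Shelah, \emph{The left side of Cicho\'n's
diagram}, Proc. Amer. Math. Soc. \textbf{144} (2016), 4025--4042.

\bibitem[Hec74]{Hec}
S.~H. Hechler, \emph{On the existence of certain cofinal subsets of
${}^\omega\omega$}, Axiomatic set theory, Proc. Sympos. Pure Math. XIII,
Part~II, Amer. Math. Soc., 1974, pp.~155--173.

\bibitem[Jec73]{Jech}
T.~Jech, \emph{The axiom of choice}, North-Holland, Amsterdam, 1973.

\bibitem[JS90]{JS}
H.~Judah and S.~Shelah, \emph{The Kunen--Miller chart (Lebesgue measure, the
Baire property, Laver reals and preservation theorems for forcing)}, J. Symbolic
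Logic \textbf{55} (1990), 909--927.

\bibitem[Kam89]{Kam}
A.~Kamburelis, \emph{Iterations of Boolean algebras with measure}, Arch. Math.
Logic \textbf{29} (1989), 21--28.

\bibitem[KST19]{KST}
J.~Kellner, S.~Shelah, and A.~T\u{a}nasie, \emph{Another ordering of the ten
cardinal characteristics in Cicho\'n's diagram}, Comment. Math. Univ. Carolin.
\textbf{60} (2019), 61--95.

\bibitem[Mej13]{Mej13}
D.~A. Mej\'ia, \emph{Matrix iterations and Cichon's diagram}, Arch. Math. Logic
\textbf{52} (2013), 261--278.

\bibitem[Mej24]{Mej24}
D.~A. Mej\'ia, \emph{Forcing techniques for Cicho\'n's Maximum: Lecture notes
for the mini-course at the University of Vienna}, arXiv:2402.11852, 2024.

\bibitem[Mil81]{Mil}
A.~W. Miller, \emph{Some properties of measure and category}, Trans. Amer. Math.
Soc. \textbf{266} (1981), 93--114.

\bibitem[She00]{Sh00}
S.~Shelah, \emph{Covering of the null ideal may have countable cofinality},
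Fund. Math. \textbf{166} (2000), 109--136.

\bibitem[She03]{Sh03}
S.~Shelah, \emph{The null ideal restricted to some non-null set may be
$\aleph_1$-saturated}, Fund. Math. \textbf{179} (2003), 97--129.

\end{thebibliography}
\end{document}
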